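\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\e{\epsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}

\begin{document}
\title{Perfect matchings in codegree-regular $k$-partite $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge4$ be even and let $H$ be a $k$-partite $k$-graph with parts of size $n$. We show that if every crossing $(k-1)$-set lies in the same number $\lambda\ge C_k\log n$ of edges, then $H$ has a perfect matching. Without regularity one needs codegree about $n/2$. More generally, we prove Taranenko's conjecture, that polystochastic matrices of even dimension have positive permanent, for all matrices with entries at most $c_k/\log n$. We also prove Wanless's conjecture on transversals for all Latin hypercubes of odd dimension in which at most a $c_k/\log n$ fraction of the quadrangles close. When $n$ is prime, the same results hold for every $k\ge4$.

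The main step shows that once the codegree exceeds a constant, divisibility barriers are the only obstructions. Its proof builds no absorbers. Instead, an entropy argument shows that every vertex set with nearly the largest possible number of perfect matchings is already absorbing.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-partite $k$-graph} $H$ has a vertex set $V=V_1\cup\dots\cup V_k$ and a family of edges, each having one vertex in every part. In this paper all parts have size $n$. A set is \emph{crossing} if it has at most one vertex in each part, and the \emph{codegree} of a crossing $(k-1)$-set is the number of edges containing it. A \emph{matching} is a family of disjoint edges, and it is \emph{perfect} if it has $n$ edges.

The effect of a lower bound on the codegrees is well understood. Improving a result of K\"uhn and Osthus \cite{KO}, Aharoni, Georgakopoulos and Spr\"ussel \cite{AGS} showed that codegrees above $n/2$ force a perfect matching, and Lu, Wang and Yu \cite{LWY} settled the borderline cases for large $n$. Han, Zang and Zhao \cite{HZZ} and Bowtell and Mycroft \cite{BM} showed that, for large $n$, a matching of size $n-1$ exists once the minimum codegrees in the $k$ directions add up to $n-1$. The vertex degree threshold for perfect matchings is now known as well, see \cite{HLWY}. All of these theorems concern dense hypergraphs.

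Much less should be needed if the codegrees are \emph{equal}. Call $H$ \emph{$\lambda$-regular} if all its codegrees equal $\lambda\ge1$. The $1$-regular $k$-partite $k$-graphs are the Latin hypercubes of dimension $k-1$ and order $n$, and their perfect matchings are the transversals. Wanless \cite{Wan} conjectured that a transversal exists whenever $k$ is even or $n$ is odd. The case $k=3$ is Ryser's conjecture, and the case $k=4$ was posed by Sun \cite{Sun}. Taranenko \cite{Tar} extended the conjecture to weighted hypergraphs. A function $A:V_1\times\dots\times V_k\to[0,1]$ is a \emph{polystochastic matrix} if every crossing $(k-1)$-set has total weight $1$. Its \emph{support} is the $k$-graph of its positive entries, and its permanent is positive exactly when the support has a perfect matching. Taranenko's conjecture says that this is the case whenever $k$ is even or $n$ is odd.

These conjectures have been verified for some small orders, see \cite{PPTV,PPV}. For large $n$ the known results mostly concern algebraic examples \cite{Sun}, or typical or quasirandom objects \cite{CW,EMM,HZ}. For $k=3$, Montgomery \cite{Mon} proved that every large Latin square has a partial transversal of size $n-1$. We know of no published result giving a perfect matching in every $\lambda$-regular $k$-partite $k$-graph with $\lambda=o(n)$.

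In this paper we show that $\lambda\ge C\log n$ is enough for even $k$. The parameter that matters is
\[
\kappa(A):=n^{3-2k}\sum A(q,y)A(q',y)A(q,y')A(q',y'),
\]
where the sum is over $q,q'\in V_1\times V_2$ and $y,y'\in V_3\times\dots\times V_k$. The sum of the products of the first three factors is $n^{2k-3}$, so $\kappa(A)\le\max A$. For a Latin hypercube, $\kappa(A)$ is the probability that the fourth corner of a quadrangle is an edge, given that the other three are.

\begin{theorem}[Main Result]\label{thm:main}
For every $k\ge4$ there is $c>0$ such that the following holds for all $n\ge2$. Let $A$ be a $k$-dimensional polystochastic matrix of order $n$ with $\kappa(A)\le c/\log n$. If $k$ is even or $n$ is prime, then the support of $A$ has a perfect matching.
\end{theorem}

This falls short of the full conjectures. We do not treat $k=3$, or odd $k$ with $n$ composite. Nor do we treat matrices with $\kappa(A)>c/\log n$, such as Latin hypercubes close to the table of an abelian group.

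\begin{corollary}\label{cor}
For every $k\ge4$ there is $C$ such that the following hold whenever $n\ge2$, and $k$ is even or $n$ is prime.
\begin{enumerate}[(i)]
\item Every $\lambda$-regular $k$-partite $k$-graph with parts of size $n$ and $\lambda\ge C\log n$ has a perfect matching.
\item Every $k$-dimensional polystochastic matrix of order $n$ with entries at most $1/(C\log n)$ has positive permanent.
\item Every Latin hypercube of dimension $k-1$ and order $n$ with $\kappa\le1/(C\log n)$ has a transversal.
\end{enumerate}
\end{corollary}

Two standard constructions explain the hypotheses. First, label the vertices with $0$ and $1$, almost evenly in each part and with an odd number of $1$'s in total, and take the crossing $k$-sets of even sum as edges. All codegrees are within $1$ of $n/2$, but there is no perfect matching. So exact regularity is essential in (i). Secondly, let $k$ and $\lambda$ be odd and let $m=n/\lambda$ be even. Use each element of $\Z_m$ as the label of $\lambda$ vertices in each part, and take the crossing $k$-sets of sum zero. This $k$-graph is $\lambda$-regular and has no perfect matching, because the labels add up to $m/2$.

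We need a version of the second construction that allows exceptional vertices. Let $H$ be the support of $A$. An \emph{$\e$-barrier} in $H$ is a triple $(X,G,\phi)$, where $X\subseteq V$ has size at most $\e n$, $G$ is a finite abelian group, and $\phi:V\setminus X\to G$ satisfies the following, with $\phi(S):=\sum_{v\in S}\phi(v)$:
\begin{enumerate}[(B1)]
\item $\phi(e)=0$ for every edge $e$ disjoint from $X$;
\item every element of $G$ equals $\phi(q)$ for some $q\in V_1\times V_2$ disjoint from $X$.
\end{enumerate}
A \emph{cover} is a matching $M$ that covers $X$ and whose edges all meet $X$. Its \emph{residue} is $\phi(V\setminus V(M))$. The barrier is \emph{soluble} if some cover has residue $0$. Clearly, if $H$ has a perfect matching then every barrier is soluble.

Theorem~\ref{thm:main} follows from the next two theorems. The first holds for both parities of $k$ and $n$, and needs no logarithm. It is a sparse counterpart of the results of Keevash, Knox and Mycroft \cite{KKM} and Han \cite{Han} on dense $k$-graphs, and the notion of solubility comes from \cite{KKM}. As usual, $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$.

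\begin{theorem}[Barriers are the only obstructions]\label{thm:struct}
Let $k\ge4$ and $\kappa_0\ll\e\ll1/k$. Let $H$ be the support of a $k$-dimensional polystochastic matrix $A$ of order $n$ with $\kappa(A)\le\kappa_0$. If every $\e$-barrier in $H$ with $|G|\le4\kappa(A)n$ is soluble, then $H$ has a perfect matching.
\end{theorem}

\begin{theorem}[Barriers are soluble]\label{thm:sol}
Let $k\ge4$ and $1/n\ll\e\ll1/k$, where $k$ is even or $n$ is prime. Let $H$ be the support of a $k$-dimensional polystochastic matrix of order $n$. Then every $\e$-barrier in $H$ with $|G|\log_2|G|\le\e n$ is soluble.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c\ll\kappa_0\ll\e\ll1/k$. We have $\kappa(A)\ge1/n$ by \eqref{eq:kappa} below, so $n$ is large. If $|G|\le4\kappa(A)n$, then $|G|\log_2|G|\le\e n$. Now apply Theorems~\ref{thm:struct} and~\ref{thm:sol}.
\end{proof}

In Section~2 we prove an absorbing lemma, which turns a short signed sum of edges into an actual change of a matching. It rests on the entropy method of Radhakrishnan \cite{Rad} and Luria \cite{Lur}, and on the idea of Johansson, Kahn and Vu \cite{JKV} that a nearly maximal number of perfect matchings forces the edges to be used nearly evenly. Passing from signed solutions to genuine ones is a theme of Keevash's work on designs \cite{Kee}. In Section~3 we find short signed sums by studying the lattice generated by the edges, a tool introduced in this context by Keevash and Mycroft \cite{KM}. The search for a hidden abelian group is close in spirit to \cite{Mon}. Theorems~\ref{thm:struct} and~\ref{thm:sol} are proved in Sections~4 and~5.

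\medskip
\noindent\textbf{Notation}:
We fix $k\ge4$, and implied constants depend only on $k$. Throughout, $A$ is polystochastic, $H$ is its support and $\kappa=\kappa(A)$. A \emph{cell} is a crossing $k$-set, which need not be an edge. We identify a hypergraph with its edge set, and a vertex set with its indicator vector in $\Z^V$. A vector is \emph{balanced} if it has the same sum on each part, and $|z|$ is the $\ell_1$-norm of $z$.

Let $\mu:=A/n^{k-1}$. This is a probability measure on $H$ under which any $k-1$ coordinates are independent and uniform. Let $\mu_v$ be $\mu$ conditioned on containing $v$. We use the following consequence in all greedy choices of edges.
\begin{itemize}
\item[($*$)] If $Q$ is crossing and $|Q|\le k-2$, and $e$ is drawn from $\mu$ conditioned on $Q\subseteq e$, then $e\setminus Q$ meets a given set $S$ with probability at most $|S|/n$.
\end{itemize}
Finally, put $P(q,q'):=n^{2-k}\sum_yA(q,y)A(q',y)$ for $q,q'\in V_1\times V_2$. The rows of $P$ sum to $1$, and
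\begin{equation}\label{eq:kappa}
\kappa=\frac1n\sum_{q,q'}P(q,q')^2\ge\frac1n .
\end{equation}

\section{Absorbing by counting}

In this section $1/n\ll\e\ll1/k$, and $U$ is a balanced set with $|V\setminus U|\le\e n$. We begin with a fractional perfect matching.

\begin{fact}\label{fact:x}
There are weights $x_e$, $e\in H[U]$, with $n\mu(e)/2\le x_e\le2n\mu(e)$ and $\sum_{e\ni v}x_e=1$ for all $v\in U$.
\end{fact}

\begin{proof}
Consider the space of real functions $u$ on $U$ that have the same mean $\bar u$ on every part. Define a linear map on this space by $(\cA u)(v):=\sum_{v\in e\subseteq U}n\mu(e)\sum_{w\in e}u(w)$. By ($*$), the $n\mu$-weight in $H[U]$ of a vertex $v$ is $d(v)=1-O(\e)$, and that of a crossing pair is $(1-O(\e))/n$. So in the $\ell_\infty$ operator norm, $\cA$ is within $O(\e)$ of the map $u\mapsto u+(k-1)\bar u$, whose inverse has norm at most $2$. Hence $\cA u=1-d$ has a solution with $\|u\|_\infty=O(\e)$. Take $x_e:=n\mu(e)(1+\sum_{w\in e}u(w))$.
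\end{proof}

Fix such weights, and note that every pair of vertices has weight at most $2/n$. For $W\subseteq U$ let
\[
Z(W):=\sum_M\prod_{e\in M}x_e,
\]
the sum being over the perfect matchings $M$ of $H[W]$. We call a balanced set $W\subseteq U$ \emph{$\delta$-rich} if
\[
|U\setminus W|\le\delta n\quad\text{and}\quad\log Z(W)\ge-(k-1)|W|/k-\delta n .
\]
In particular, a rich set spans a perfect matching. The two results of this section are as follows.

\begin{lemma}\label{lem:rich}
There is $c_0=c_0(k)\in(0,1/(5k)]$ such that $U$ contains an $n^{-c_0}$-rich set.
\end{lemma}

\begin{lemma}[Absorbing lemma]\label{lem:abs}
Let $n^{-c_0}\le\delta\ll1/k$ and $\ell:=\lceil\log^3(1/\delta)\rceil$, and let $W$ be $\delta$-rich. Then there is $D\subseteq H[U]$ with $\mu(D)\le\delta^{1/6}$ and $H[U]\setminus D\subseteq H[W]$ such that the following holds. If a vertex set $S$ is a signed sum of at most $\ell$ edges of $H[U]\setminus D$, repetitions allowed, then
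\[
Z(W\setminus S)\ge\exp(-\ell^2)\,Z(W).
\]
\end{lemma}

The first lemma comes from the usual analysis of the random greedy algorithm (see \cite{BB}), which we give in weighted form.

\begin{proof}[Proof of Lemma~\ref{lem:rich}]
Let $n':=|U|/k$, let $0<a\ll1/k$ and put $w:=\lfloor(1-n^{-a})n'\rfloor$. Choose disjoint edges one at a time, each available edge $e$ with probability proportional to $x_e$. After $i$ steps put $p_i:=1-i/n'$. For $v\in U$ let $d_v(i)$ be the weight of the edges through $v$ whose other vertices are uncovered. Put $\xi_v(i):=d_v(i)p_i^{1-k}-1$ and $\xi(i):=\max_v|\xi_v(i)|$. We stop when $i=w$ or $\xi(i)>1/2$.

Before we stop, the available edges have total weight $Y_i=(1\pm\xi(i))n'p_i^k$. The next edge contains a given uncovered vertex with probability $(1+O(\xi(i)))/(n'p_i)$, and a given pair with probability $O(n^{-2}p_i^{-k})$. So an edge counted by $d_v(i)$ is lost with probability $(k-1+O(\xi(i)+n^{-1/2}))/(n'p_i)$. It follows that the conditional mean of $\xi_v(i+1)-\xi_v(i)$ is $O((\xi(i)+n^{-1/2})/(n'p_i))$, while this difference is always $O(n^{-1+ka})$. By Azuma's inequality, with probability at least $1/2$ the martingale parts of all the $\xi_v$ stay below $n^{-1/3}$ in absolute value. On this event the discrete Gronwall inequality gives $\xi(i)\le2n^{-1/3}p_i^{-O(1)}\le n^{-1/4}$, and the process runs for $w$ steps.

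A sequence $e_0,\dots,e_{w-1}$ produced by the process has probability $\prod_ix_{e_i}/Y_i$. Summing over the matchings of size $w$, we get
\[
w!\sum_M\prod_{e\in M}x_e\ge\frac12\prod_{i<w}(1-n^{-1/4})n'p_i^k .
\]
Since $\sum_{i<w}\log p_i\ge-n'$, the sum on the left is at least $\exp(-(k-1)w-O(n^{1-a}))$. There are $\exp(O(n^{1-a}\log n))$ possible sets $V(M)$, so one of them is $n^{-a/2}$-rich.
\end{proof}

For the absorbing lemma we need a corresponding upper bound. It is a weighted form of Luria's bound \cite{Lur}.

\begin{proposition}\label{prop:upper}
Let $y_e\ge0$ be weights on the $k$-subsets of a set of $kb$ vertices, such that every pair has weight at most $\gamma\le1$. Let $Z_y$ be the sum of $\prod_{e\in M}y_e$ over all perfect matchings $M$. Then
\[
\log Z_y\le\sum_ey_e-kb+O(\gamma^{1/(2k)}b).
\]
\end{proposition}

\begin{proof}
Choose $M$ with probability proportional to its weight, so that $\log Z_y$ is the entropy of $M$ plus $\E\sum_{e\in M}\log y_e$. Give the vertices independent uniform marks $s_v\in[0,1]$, and reveal the edge of $M$ at each vertex in decreasing order of the marks. Let $Y_v$ be the weight of the edges through $v$ that avoid all edges revealed before the turn of $v$. By the chain rule and Jensen's inequality, $\log Z_y\le\sum_v\E[I_v\log Y_v]$, where $I_v$ indicates that $v$ comes first in its edge of $M$.

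Fix $M$. Let $d_v$ be the weight of $v$, and let $\gamma_v$ be the weight of the edges through $v$ that have two vertices in one edge of $M$. Then $\sum_v\gamma_v=O(\gamma b)$. Given $s_v=s$, we have $I_v=1$ with probability $s^{k-1}$, and in that case the mean of $Y_v$ is at most $d_vs^{k(k-1)}+\gamma_v$. Substituting $u=s^k$, the contribution of $v$ is at most
\[
\frac1k\int_0^1\log(d_vu^{k-1}+\gamma_v)\,du\le\frac1k\left(\int_0^1\log(u^{k-1}+\sqrt\gamma)\,du+d_v+\frac{\gamma_v}{\sqrt\gamma}-1\right),
\]
where we used $\log z\le\log a+z/a-1$. The last integral is $-(k-1)+O(\gamma^{1/(2k)})$. Now sum over $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Let $w:=|W|/k$, $J:=2k\ell$ and $p:=1/J$. Each of the fixed powers of $J$ that appear below is smaller than $\delta^{-0.01}$. Choose a perfect matching $M$ of $H[W]$ with probability proportional to its weight, and colour its edges independently and uniformly with the colours $1,\dots,J$. Let $B_j$ be the union of the edges of colour $j$. Each $B_j$ has the law
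\[
\nu(B)=p^b(1-p)^{w-b}\,\frac{Z(B)Z(W\setminus B)}{Z(W)},\qquad b=|B|/k.
\]

\medskip
\noindent\emph{Step 1. The edges are used evenly.}
\smallskip

Let $B^1:=B_1$, $B^2:=W\setminus B_1$, $p_1:=p$, $p_2:=1-p$ and $b_i:=|B^i|/k$. We claim that
\begin{equation}\label{eq:even}
\sum_{i=1}^2\E\sum_{e\subseteq B^i}x_e\left|\frac{Z(B^i\setminus e)}{Z(B^i)}-p_i^{1-k}\right|\le9\sqrt\delta\,n .
\end{equation}
Put $\Delta_i:=\E[\log Z(B^i)+(1-k)b_i\log p_i+(k-1)b_i]$. The entropy $-\E\log\nu(B^1)$ is at most $kw\,h(p)$, where $h$ is the binary entropy function. By the formula for $\nu$, this says that
\[
\Delta_1+\Delta_2\ge\log Z(W)+(k-1)w\ge-\delta n.
\]

Given $B^i$, put $x'_e:=p_i^{1-k}x_e$ and $\rho_e:=x_eZ(B^i\setminus e)/Z(B^i)$ for $e\subseteq B^i$. Thus $\rho_e$ is the probability that $e$ lies in a weighted random perfect matching of $H[B^i]$. Let $f_e\in\{\pm\sqrt\delta\}$ have the sign of $\rho_e-x'_e$. Jensen's inequality and Proposition~\ref{prop:upper}, applied to $y_e=x'_e\exp(f_e)$ with $\gamma=n^{-1/2}$, give
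\[
\log Z(B^i)+(1-k)b_i\log p_i+\sum_e\rho_ef_e\le\log Z_y\le\sum_ex'_e(1+f_e+\delta)-kb_i+\delta n .
\]
Given $M$, an edge that meets $k$ different edges of $M$ lies in $B^i$ with probability $p_i^k$, and the other edges of $H[W]$ have total weight at most $k^2$. Hence $\E\sum_ex'_e\le\E b_i+\delta n\le2n$, and so
\[
\Delta_i+\sqrt\delta\,\E\sum_e|\rho_e-x'_e|\le4\delta n.
\]
Adding these two inequalities proves \eqref{eq:even}.

\medskip
\noindent\emph{Step 2. Moving one edge.}
\smallskip

For $e\in H[W]$ and a balanced set $Q\subseteq W\setminus e$ of size $kb$, define
\[
\nu^+:=\frac{x_e\nu(Q\cup e)}{p^k},\qquad\nu^-:=\frac{x_e\nu(Q)}{(1-p)^k},\qquad
\theta:=x_ep^b(1-p)^{w-b-1}\frac{Z(Q)Z(W\setminus(Q\cup e))}{Z(W)} .
\]
If $\nu^+$ or $\nu^-$ vanishes then so does $\theta$. Otherwise
\[
\frac\theta{\nu^+}=p^{k-1}\frac{Z(Q)}{Z(Q\cup e)}\quad\text{and}\quad\frac\theta{\nu^-}=(1-p)^{k-1}\frac{Z(W\setminus(Q\cup e))}{Z(W\setminus Q)}.
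\]
So \eqref{eq:even} gives
\begin{equation}\label{eq:theta}
\sum_{Q,e}\bigl(|\theta-\nu^+|+|\theta-\nu^-|\bigr)\le9J\sqrt\delta\,n .
\end{equation}
Call $(Q,e)$ \emph{tame} if $\theta>0$ and $\nu^+,\nu^-\in[\theta/2,2\theta]$, and \emph{wild} otherwise. For a tame pair, both $Z$ and $\nu$ change by a factor of at most $\Lambda:=J^{k+1}$ between $Q$ and $Q\cup e$. For a wild pair, $\nu^++\nu^-\le5(|\theta-\nu^+|+|\theta-\nu^-|)$. Therefore
\begin{equation}\label{eq:wild}
\sum_{(Q,e)\text{ wild}}x_e\bigl(\nu(Q)+\nu(Q\cup e)\bigr)\le45J\sqrt\delta\,n .
\end{equation}
Also $\sum_Q\theta=\P(e\in M)$ and $\sum_Q\nu^-\le2x_e$. So by \eqref{eq:theta},
\begin{equation}\label{eq:marg}
\sum_e\max\{\P(e\in M)-2x_e,0\}\le\delta^{0.4}n .
\end{equation}

\medskip
\noindent\emph{Step 3. The set $D$.}
\smallskip

A \emph{flower} $\omega$ consists of a \emph{centre} $e\in H[W]$ and disjoint edges $g_1,\dots,g_k\in H[W]$, where $g_i$ contains the vertex of $e$ in $V_i$. Put $V(\omega):=\bigcup_ig_i$, $\hat\omega:=V(\omega)\setminus e$ and $x_\omega:=x_e\prod_ix_{g_i}$. Given a balanced set $Q\subseteq W\setminus V(\omega)$, we can pass from $Q$ to $Q\cup\hat\omega$ by adding $g_1,\dots,g_k$ and then removing $e$. Call $(Q,\omega)$ tame if all of these $k+1$ moves are tame, and wild otherwise.

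A \emph{configuration} is a flower or an edge of $H[W]$. For an edge $\omega$ we put $V(\omega)=\hat\omega=\omega$. For any configuration let
\[
\operatorname{err}(\omega):=\sum_{Q:\,(Q,\omega)\text{ wild}}\bigl(\nu(Q)+\nu(Q\cup\hat\omega)\bigr).
\]
For a flower, $\nu(Q)$ is at most $\Lambda^k$ times the value of $\nu$ just before the first wild move, and $\nu(Q\cup\hat\omega)$ is at most $\Lambda^k$ times its value just after the last one. The flowers having a given edge $g$ in a given position have total weight at most $x_g$. So \eqref{eq:wild} implies
\begin{equation}\label{eq:err}
\sum_\omega x_\omega\operatorname{err}(\omega)\le\delta^{0.4}n .
\end{equation}

Call $v\in W$ \emph{good} if, summing over the edges $g\in H[W]$ through $v$,
\[
\sum x_g\ge\frac12,\qquad\sum x_g\operatorname{err}(g)\le\delta^{0.2},\qquad\sum\max\{\P(g\in M)-2x_g,0\}\le\delta^{0.2}.
\]
Call $e\in H[W]$ \emph{good} if its vertices are good and $\sum x_\omega\operatorname{err}(\omega)\le\delta^{0.2}x_e$, summing over the flowers with centre $e$. Let $D$ consist of all edges of $H[U]$ that are not good. By $|U\setminus W|\le\delta n$, \eqref{eq:marg}, \eqref{eq:err} and Markov's inequality, $\mu(D)=O(\delta^{0.2})\le\delta^{1/6}$.

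\medskip
\noindent\emph{Step 4. Removing $S$.}
\smallskip

Write $S$ as a signed sum of at most $\ell$ good edges. For each occurrence of a vertex $v$ in a positive term, choose independently an edge $g\in H[W]$ through $v$, with probability proportional to $x_g$. Call $g\setminus\{v\}$ a \emph{petal}. These choices are independent of $M$ and its colouring. The positive occurrences of $v$ outnumber its negative occurrences by one if $v\in S$, and equal them in number otherwise. So we can give one of the edges chosen at $v$ to each negative occurrence of $v$, by a rule fixed in advance. One edge $g_v$ is left over for each $v\in S$.

Let $Y$ be the union of the chosen edges, so $|Y|\le k^2\ell$. Say that the outcome is \emph{separated} if the petals are disjoint from each other and from the terms of the sum, and no edge of $M$ contains two vertices of $Y$. Two given good vertices lie in a common edge of $M$ with probability at most $\delta^{0.2}+4/n$. Any two coordinates of a petal are independent and uniform under $\mu_v$, since $k\ge4$, and the law of each chosen edge is at most $4\mu_v$. So the outcome is separated with probability $1-O(\ell^2\delta^{0.2})$.

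In a separated outcome each term of the sum is the centre of a flower. List these flowers and the edges $g_v$ as $\omega_1,\omega_2,\dots$; there are fewer than $J$ of them. Call $\omega_j$ \emph{incoming} if it is the flower of a positive term, and \emph{outgoing} otherwise. The incoming sets $\hat\omega_j$ partition the union of the petals. The outgoing sets $\hat\omega_j$ partition the union of the petals and $S$.

Let $\cE$ be the event that $\hat\omega_j\subseteq B_j$ for every outgoing $\omega_j$, and that the rest of $Y$ lies in $B_J$. Given a separated outcome, $\cE$ has probability $p^{|Y|}$, and $|Y|$ does not depend on the outcome. On $\cE$, the set $Q_j:=B_j\setminus Y$ is disjoint from $V(\omega_j)$, and $B_j$ equals $Q_j\cup\hat\omega_j$ or $Q_j$. For $B_j$ alone, conditioning on $\cE$ is the same as conditioning on the prescribed value of $B_j\cap Y$. The latter event has probability at least $p^{k^2}(1-p)^{|Y|}\ge p^{k^2}\exp(-k)$. Averaging first over $M$ and then over the chosen edges, and using goodness, we obtain
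\[
\P\bigl(\text{separated},\ \cE,\ (Q_j,\omega_j)\text{ wild}\bigr)\le p^{|Y|}J^{k^2}\exp(k)\,2^k\delta^{0.2}.
\]
Hence we can fix the chosen edges so that, with probability at least $p^{k^2\ell}/2$, the outcome is separated, $\cE$ holds and every $(Q_j,\omega_j)$ is tame.

Take any partition $(B_1,\dots,B_J)$ arising in this event. Remove $\hat\omega_j$ from $B_j$ if $\omega_j$ is outgoing, and add it to $B_j$ if $\omega_j$ is incoming. This gives a partition $(B'_1,\dots,B'_J)$ of $W\setminus S$, and the map is injective. By tameness, $\prod_jZ(B'_j)\ge\Lambda^{-(k+1)J}\prod_jZ(B_j)$. The partition $(B_1,\dots,B_J)$ has probability $J^{-w}\prod_jZ(B_j)/Z(W)$. The sum of $\prod_jZ(B'_j)$ over all ordered partitions of $W\setminus S$ is $J^{|W\setminus S|/k}Z(W\setminus S)\le J^wZ(W\setminus S)$. Thus
\[
Z(W\setminus S)\ge\tfrac12p^{k^2\ell}\Lambda^{-(k+1)J}Z(W)\ge\exp(-\ell^2)\,Z(W).\qedhere
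\]
\end{proof}

\section{Lattices of dense subgraphs}

Let $\eta:=1/(10k^2)$. A subgraph $F$ of $H$, with vertex set $V(F)$, is \emph{dense} if $|V\setminus V(F)|\le\eta n$ and $\mu_v(F)\ge1-\eta$ for all $v\in V(F)$. Note that then $\mu(F)\ge1-2\eta$. Let $\cL(F)$ be the group of balanced integer vectors supported on $V(F)$, and let $\langle F\rangle$ be its subgroup generated by the edges of $F$. Put
\[
G(F):=\cL(F)/\langle F\rangle .
\]
Let $\|z\|_F$ be the least number of terms in an expression of $z$ as a signed sum of edges of $F$, or $\infty$ if there is none. We refer to $\|z-z'\|_F$ as the \emph{$F$-distance}. Put $C_0:=5k^2$.

\begin{lemma}\label{lem:red}
Let $F$ be dense, and let $z\in\cL(F)$ with $|z|\le2k^2$. Then at least $n^{k-1}/(4\kappa)$ cells $T\subseteq V(F)$ satisfy $\|T-z\|_F\le C_0$.
\end{lemma}

\begin{proof}
Let $b,b'\in V(F)$ lie in the same part, and let $a$ lie in another part. The following random operation is a \emph{shift of $a$ by $b-b'$}. Draw an edge $e=\{a,b\}\cup y$ from $\mu$ conditioned on containing $a$ and $b$. Then draw $e'=\{a',b'\}\cup y$, choosing $a'$ with probability $A(e')$, and replace $a$ by $a'$. We have
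\[
a'-a=b-b'+e'-e.
\]
If $a$ is uniform, then $e$ has law $\mu_b$, $e'$ has law $\mu_{b'}$, and $a'$ is uniform. In particular, the transition from $a$ to $a'$ is doubly stochastic.

Fix $e_0\in F$. For some integer $j$ with $|j|\le2k$, the vector $z-je_0$ is a sum of at most $2k^2$ differences $b-b'$ as above. Start with a cell drawn from $\mu$, and for each difference shift one of its vertices. Any $k-1$ coordinates of the cell remain independent and uniform. Write the resulting cell as $(q,y)$, with $q\in V_1\times V_2$. Choose $y^*$ with probability $A(q,y^*)/n^{k-3}$, then $q'$ with probability $A(q',y^*)/n$, and let $T:=(q',y)$. The edges $(q,y^*)$ and $(q',y^*)$ both have law $\mu$.

With probability at least $1-(4k^2+6)\eta\ge1/2$, all the edges that we drew belong to $F$. In that case $T\subseteq V(F)$ and $\|T-z\|_F\le4k^2+2k+3\le C_0$. On the other hand, by convexity and \eqref{eq:kappa},
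\[
\sum_{T_0}\P(T=T_0)^2\le n^{2-k}\,\E\sum_{q'}P(q,q')^2=\kappa n^{1-k}.
\]
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

The cells in $V(F)$ generate $\cL(F)$, and by Lemma~\ref{lem:red} the classes of $G(F)$ that contain a cell are closed under subtraction. So every class contains at least $n^{k-1}/(4\kappa)$ cells, and
\begin{equation}\label{eq:G}
|G(F)|\le4\kappa n .
\end{equation}

Suppose that $F'\subseteq F$ are both dense. By ($*$), each $v\in V(F)\setminus V(F')$ lies in an edge $e_v\in F$ whose other vertices are in $V(F')$. Put $\pi(v):=v-e_v$ for these vertices and $\pi(v):=v$ for $v\in V(F')$. This defines a homomorphism $\pi:\cL(F)\to\cL(F')$ which fixes $\cL(F')$ and satisfies
\begin{equation}\label{eq:pi}
|\pi(z)|\le k|z|\quad\text{and}\quad\|\pi(z)-z\|_F\le|z| .
\end{equation}
In particular, the natural map $G(F')\to G(F)$ is onto.

Next we show that one can move through a class in short steps.

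\begin{lemma}\label{lem:chain}
Let $F$ be dense, and let $T,T'\subseteq V(F)$ be cells with $T-T'\in\langle F\rangle$. Then there is a sequence of cells in $V(F)$ from $T$ to $T'$ in which consecutive terms have $F$-distance at most $6C_0$.
\end{lemma}

\begin{proof}
All cells in this proof lie in $V(F)$. Form a graph on the ordered triples of cells. Two triples are adjacent if they agree in some position and their sums have $F$-distance at most $4C_0$. Let $S$ be a cell or the negative of a cell. Define a map $\tau_S$ on the components of this graph by replacing one entry $T_i$ of a triple by a cell within $F$-distance $C_0$ of $T_i+S$. This is well defined. Indeed, any two results obtained from one triple are adjacent, and two adjacent triples remain adjacent if we make the same replacement in a position where they agree.

Acting in different positions shows that the maps $\tau_S$ commute. Acting in a single position shows that $\tau_S\tau_{-S}$ is the identity, that $\tau_e$ is the identity for $e\in F$, and that $\tau_{S_1}\tau_{S_2}=\tau_{S_3}\tau_{S_4}$ for cells with $S_1+S_2=S_3+S_4$. Relations of the last kind present $\cL(F)$ as an abelian group generated by the cells. To see this, note that they express every cell in terms of a fixed cell and the cells differing from it in one vertex, and these form a basis. So $G(F)$ acts on the components.

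Hence $\tau_{T'}\tau_{-T}$ is the identity, and there is a path from $(T,T,T)$ to $(T',T,T)$. For each triple $(T_1,T_2,T_3)$ on it, take a cell within $F$-distance $C_0$ of $T_1+T_2+T_3-2T$, using $T$ and $T'$ at the two ends.
\end{proof}

The absorbing lemma forbids a few edges, and this may increase distances a great deal. We control this with the following parameter. Let $r_m:=3C_0(m+1)$. Every dense $F$ has \emph{depth} at least $0$. It has depth at least $m+1$ if there are a dense $F'\subseteq F$ of depth at least $m$ and a vector $d\in\cL(F')$ with
\[
|d|\le k^2,\qquad\|d\|_F\le k+1,\qquad\|d\|_{F'}>3r_m .
\]
The depth of $F$ is the largest such integer, which exists by part (i) below.

\begin{lemma}\label{lem:depth}
Let $F$ be dense.
\begin{enumerate}[(i)]
\item If $F$ has depth at least $m$, then every $z\in\cL(F)$ with $|z|\le2k$ is within $F$-distance $r_m$ of at least $2^mn^{k-1}/(4\kappa)$ cells in $V(F)$.
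\item Suppose that $F$ has depth $m$ and $F_0\supseteq F$ is dense. Then any family of cells in $V(F)$ that lie in $\langle F_0\rangle$ and have pairwise $F$-distances greater than $2r_m$ has size at most $4\kappa n/(2^m|G(F_0)|)$.
\item Suppose that $F$ has depth $m$, and $F'\subseteq F$ is dense and has depth at least $m$. Then $\|z\|_{F'}\le3r_m\|z\|_F$ for all $z\in\cL(F')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction, the case $m=0$ being Lemma~\ref{lem:red}. Let $F'$ and $d$ witness depth at least $m+1$. By Lemma~\ref{lem:red} there are cells $T',T''\subseteq V(F')$ within $F'$-distance $C_0$ of $\pi(z)$ and $T'+d$, respectively. Then $\|T'-T''\|_{F'}>2r_m$, so the $F'$-balls of radius $r_m$ around $T'$ and $T''$ are disjoint. Both cells are within $F$-distance $2k+2C_0+k+1\le3C_0$ of $z$. So both balls lie in the $F$-ball of radius $r_{m+1}$ around $z$.

For (ii), represent each class of $G(F_0)$ by a cell in $V(F)$. The sums of a member of the family and a representative have pairwise $F$-distances greater than $2r_m$. Apply (i) to each of them, and recall that there are $n^k$ cells.

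For (iii), let $e\in F$. Since $F$ does not have depth at least $m+1$, \eqref{eq:pi} forces $\|\pi(e)\|_{F'}\le3r_m$. Now apply $\pi$ to a shortest expression of $z$.
\end{proof}

\section{Proof of Theorem \ref{thm:struct}}

We first find a perfect matching when the group does not change under the deletion of a few vertices. Let $c_1:=c_0/13$.

\begin{lemma}\label{lem:robust}
Let $\kappa\ll\e\ll1/k$, and let $U$ be balanced with $|V\setminus U|\le\e n$. Put $F_0:=H[U]$ and $g:=|G(F_0)|$. Suppose that $U\in\langle F_0\rangle$, and that $|G(H[U\setminus S])|=g$ whenever $|S|\le(\kappa/g)^{c_1}n$. Then $F_0$ has a perfect matching.
\end{lemma}

\begin{proof}
For $D\subseteq F_0$, let $F_D$ be obtained from $F_0$ by deleting the edges of $D$ and the vertices $v$ with $\mu_v(D)>\eta/2$. This deletes $O(\mu(D)n)$ vertices, so by ($*$), $F_D$ is dense when $\mu(D)\le\e$. Note that $F_D$ shrinks as $D$ grows.

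Put $\theta_j:=2^{-j}\kappa/g$ and $\delta_j:=\theta_j^{c_0/2}$. Choose $D$ and $m$ such that $F:=F_D$ has depth $m$ and $\mu(D)\le\sum_{j>m}\delta_j^{1/6}$, with $m$ as small as possible. There is such a choice, as $D=\emptyset$ qualifies. Let $N:=4\theta_mn$ be the bound in Lemma~\ref{lem:depth}(ii). It is at least $1$, so $\delta:=\delta_m$ satisfies $n^{-c_0}=O(\delta^2)$ and $N=O(\delta^2n)$. Let $\ell:=\lceil\log^3(1/\delta)\rceil$, and note that $\ell\ge9r_m^2$.

Let $W$ be any $\delta$-rich set. Take the set $D'$ given by Lemma~\ref{lem:abs}, and put $F_W:=F_{D\cup D'}$. Then $F_W\subseteq F$ is dense, $V(F_W)\subseteq W$, and
\begin{equation}\label{eq:few}
|U\setminus V(F_W)|=O\Bigl(n\sum_{j\ge0}\delta_j^{1/6}\Bigr)\le(\kappa/g)^{c_1}n .
\end{equation}
By the minimality of $m$, the depth of $F_W$ is at least $m$. So Lemmas~\ref{lem:depth}(iii) and~\ref{lem:abs} give the following.
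\begin{itemize}
\item[($\dagger$)] If $S\subseteq V(F_W)$ and $\|S\|_F\le3r_m$, then $Z(W\setminus S)\ge\exp(-\ell^2)Z(W)$.
\end{itemize}

We maintain a partition of $U$ into a set $W$, the vertex set of a matching $M$, and a \emph{leftover} $L$. Initially $W$ is given by Lemma~\ref{lem:rich} and $M=\emptyset$. We may assume that $L\ne\emptyset$. We shall apply ($\dagger$) $O(n^{1-c_0}+N)=O(\delta^2n)$ times, each time removing $O(1)$ vertices from $W$. Therefore $W$ stays $\delta$-rich. In particular it always spans a perfect matching, so $L\in\langle F_0\rangle$, and it suffices to make $L$ empty. Below, $F_W$ always refers to the current $W$.

To \emph{cover} a balanced set $L'\subseteq L$ of size $k$ or $2k$ means to choose disjoint edges, one through each vertex of $L'$, whose other vertices lie in $V(F_W)$. When $L'\subseteq V(F)$ we take these edges from $F$. This is possible by ($*$). We denote the set of the other vertices by $Y$. Note that Lemma~\ref{lem:red} always offers a cell disjoint from $Y$, since $1/(4\kappa)>2k^2\ge|Y|$.

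\medskip
\noindent\emph{Step 1. Reduce the leftover to one cell.}
\smallskip

Cover a set $L'$ as above, and choose a cell $T\subseteq V(F_W)\setminus Y$ with $\|Y+T\|_{F_W}\le C_0$. Remove $Y\cup T$ from $W$ by ($\dagger$), and add the covering edges to $M$. This replaces $L'$ by $T$ in the leftover. We repeat this operation until $L$ is a single cell in $V(F)$. When $L'\subseteq V(F)$, the operation does not change $L$ modulo $\langle F\rangle$.

\medskip
\noindent\emph{Step 2. Move the leftover into $\langle F\rangle$.}
\smallskip

Let $K$ be the kernel of $G(F)\to G(F_0)$. Its classes are represented by cells at infinite $F$-distance from each other, so $|K|\le N$. We choose disjoint edges $f_1,f_2,\dots$ of $H[V(F)]$ until the set $\Sigma$ of subset sums of their classes is all of $K$.

Suppose that $\Sigma\ne K$. By \eqref{eq:few} and the hypothesis, the surjection $G(H[V(F_W)])\to G(F_0)$ is an isomorphism. Every element of $K$ has a representative supported on $V(F_W)$, so the edges of $H[V(F_W)]$ generate $K$. Hence one of them, say $f$, satisfies $\Sigma+f\ne\Sigma$. Choose a cell $T\subseteq V(F_W)\setminus f$ with $\|f+T\|_{F_W}\le C_0$, and move $f\cup T$ from $W$ to $L$ by ($\dagger$). We take $f$ as the next $f_i$, which enlarges $\Sigma$.

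After fewer than $N$ rounds we have $\Sigma=K$. Since the class of $L$ lies in $K$, we can move some of the $f_i$ from $L$ to $M$ so that $L\in\langle F\rangle$. By the operation of Step 1 we then make $L$ a single cell in $\langle F\rangle$.

\medskip
\noindent\emph{Step 3. Remove the last cell.}
\smallskip

By Lemma~\ref{lem:chain} there is a sequence of cells $L=T_0,T_1,\dots,T_s$ in $V(F)$, with $T_s\in F$ and consecutive $F$-distances at most $6C_0\le2r_m$. Take a shortest sequence with consecutive $F$-distances at most $2r_m$. Then $T_0,T_2,T_4,\dots$ have pairwise $F$-distances greater than $2r_m$, so $s\le2N$.

Suppose that $L$ is a cell in $V(F)$ with $\|L-T_j\|_F\le C_0+k$, as is the case for $j=0$. Cover $L$, so that $\|L+Y\|_F\le k$. If $j<s$, then by \eqref{eq:pi} and Lemma~\ref{lem:red} there is a cell $T\subseteq V(F_W)\setminus Y$ with $\|T-T_{j+1}\|_F\le C_0+k$. We get
\[
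\|Y+T\|_F\le k+2(C_0+k)+2r_m\le3r_m .
\]
So we can remove $Y\cup T$ from $W$, add the covering edges to $M$, and continue with $L=T$ and $j+1$. If $j=s$, then $\|Y\|_F\le C_0+2k+1$. We remove $Y$ from $W$ and add the covering edges to $M$, and the leftover is empty.
\end{proof}

The next lemma lets us correct the residue of a cover by changing few of its edges. We use it again in Section~5.

\begin{lemma}\label{lem:exchange}
Let $\e\ll1/k$, and let $M_0$ and $M$ be covers for an $\e$-barrier $(X,G,\phi)$. Then there is a cover $M^*$ with the same residue as $M$ such that $|M^*\setminus M_0|\le2k^2|G|$.
\end{lemma}

\begin{proof}
By ($*$) there are disjoint edges $h_v$, $v\in X$, such that $h_v$ meets $V(M_0)\cup V(M)$ exactly in $v$. Extend $\phi$ to $X$ so that $\phi(h_v)=0$ for all $v$. The residue of a cover is then $\phi(V)$ minus the sum of $\phi$ over its edges.

Any $|G|$ elements of $G$ have a nonempty subsequence with sum zero. So every sequence in $G$ has a subsequence with the same sum and fewer than $|G|$ terms. Choose $M'\subseteq M$ with $|M'|<|G|$ and $\phi(V(M'))=\phi(V(M))$. Delete from $M_0$ the edges that meet $V(M')$, and then fewer than $|G|$ further edges, so that $\phi$ sums to zero over the remaining ones. Let $M^*$ consist of these remaining edges, of $M'$, and of the edges $h_v$ for the vertices $v\in X$ that are still uncovered. Then $|M^*\setminus M_0|\le|G|+k(k+1)|G|\le2k^2|G|$.
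\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
Put $s(g):=(\kappa/g)^{c_1}n+2k^3g$. We build a matching $M_0$, starting from the empty one. At each stage let $U:=V\setminus V(M_0)$ and $g:=|G(H[U])|$. If some $S\subseteq U$ with $|S|\le s(g)$ satisfies $|G(H[U\setminus S])|>g$, then we greedily add at most $|S|$ edges to $M_0$ so as to cover $S$. The natural maps between the groups are onto, so $g$ at least doubles. By \eqref{eq:G}, the sum of $s(g)$ over all stages is $O(\kappa^{c_1}n)$. Hence all the subgraphs involved are dense, and the process ends with $|V(M_0)|\le\e n/2$.

Let $X:=V(M_0)$ and $G:=G(H[U])$. Fix an edge $\{u_1,\dots,u_k\}$ of $H[U]$, with $u_i\in V_i$. For $v\in U\cap V_i$ let $\phi(v)$ be the class of $v-u_i$. Then $\phi(z)$ is the class of $z$ for every balanced $z$, and (B1) holds.

To check (B2), let $I$ be the set of values of $\phi$ on the pairs in $V_1\times V_2$ that avoid $X$. It contains $0$. Let $t\in I$, and let $b,b'\in U$ lie in the same part. By ($*$) there is $y\in V_3\times\dots\times V_k$ avoiding $X$ with $\phi(y)=-t$. Choose $q$ with probability $A(q,y)/n$, so that each vertex of $q$ is uniform. Shift one vertex of $q$ by $b-b'$ as in the proof of Lemma~\ref{lem:red}. With positive probability $q$ and both edges of the shift avoid $X$. So $t+\phi(b)-\phi(b')\in I$. These differences generate $G$, whence $I=G$.

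Thus $(X,G,\phi)$ is an $\e$-barrier with $|G|\le4\kappa n$, and so it is soluble. By Lemma~\ref{lem:exchange} there is a cover $M^*$ of residue $0$ that uses at most $2k^3g$ vertices of $U$. Let $U':=V\setminus V(M^*)$. By the choice of $M_0$, the map $G(H[U'\setminus S])\to G$ is an isomorphism whenever $|S|\le(\kappa/g)^{c_1}n$. In particular, $\phi(U')=0$ gives $U'\in\langle H[U']\rangle$. By Lemma~\ref{lem:robust}, $H[U']$ has a perfect matching, and together with $M^*$ it forms a perfect matching of $H$.
\end{proof}

\section{Proof of Theorem \ref{thm:sol}}

The reason for solubility is simple. If $\phi$ is defined on all of $V$ and vanishes on all edges, then the link of any $y\in V_3\times\dots\times V_k$ has a perfect matching, and so $\phi(V_1\cup V_2)=-n\phi(y)$. For even $k$ we can split the parts into pairs and add these identities, which gives $\phi(V)=0$. The difficulty is to cover the exceptional vertices by \emph{disjoint} edges while keeping these identities. We use the following two theorems.

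\begin{theorem}[Kneser \cite{Kne}]\label{thm:kneser}
Let $D_1,\dots,D_s$ be nonempty subsets of a finite abelian group, and let $\Gamma$ be the stabilizer of their sum. If $D_i$ meets $m_i$ cosets of $\Gamma$, then $D_1+\dots+D_s$ consists of at least $1+\sum_i(m_i-1)$ cosets of $\Gamma$.
\end{theorem}

\begin{theorem}[Haxell \cite{Hax}]\label{thm:haxell}
Let $\mathcal F_1,\dots,\mathcal F_s$ be families of $(k-1)$-sets. Suppose that, for every nonempty $I\subseteq\{1,\dots,s\}$, no set of at most $(2k-3)(|I|-1)$ vertices meets all members of $\bigcup_{i\in I}\mathcal F_i$. Then one can choose pairwise disjoint sets, one from each $\mathcal F_i$.
\end{theorem}

We need a form of Kneser's theorem that survives the loss of some summands. The \emph{mass} of a family of nonempty sets $D_i$ is $\sum_i(|D_i|-1)$.

\begin{lemma}\label{lem:subgroup}
Let $C\ge1$, and let $D_1,\dots,D_s$ be nonempty subsets of a finite abelian group $G$ with mass greater than $(C+1)|G|\log_2|G|$. Then there are a nontrivial subgroup $\Gamma$ and nonempty sets $D'_i\subseteq D_i$ such that, after any at most $C|G/\Gamma|$ of the $D'_i$ are discarded, the sum of the others is a coset of $\Gamma$.
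\end{lemma}

\begin{proof}
We maintain a subgroup $\Gamma$ and nonempty sets $D'_i\subseteq D_i$, each contained in a coset of $\Gamma$. Initially $\Gamma=G$ and $D'_i=D_i$. Suppose that discarding some at most $C|G/\Gamma|$ sets leaves a sum that is not a full coset. Shrink these sets to single elements, which costs mass at most $C|G|$. The sum of all the sets now has a stabilizer $\Gamma'$ that is a proper subgroup of $\Gamma$. Restrict each set to one of the cosets of $\Gamma'$ that it meets. By Theorem~\ref{thm:kneser}, this costs mass at most $|\Gamma|$. Replace $\Gamma$ by $\Gamma'$ and repeat.

There are at most $\log_2|G|$ rounds, so the mass stays positive. Hence $\Gamma$ never becomes trivial, and the process stops with the required sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
We use induction on $|G|$. Covers exist by ($*$), which settles the case $|G|=1$. If an edge $e$ meets $X$ in a single vertex $v$, its \emph{type} is $(v,\phi(e\setminus\{v\}))$. For $Y\subseteq V\setminus X$, let $\tau(Y)$ be the number of types of edges that avoid $Y$. Put $s:=\lceil3k^3\e n\rceil$, and choose $Y$ to minimize $|Y|+2k\tau(Y)$.

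\medskip
\noindent\emph{Case 1. The minimum is greater than $3ks$.}
\smallskip

Then $\tau(Y')>s$ whenever $|Y'|\le ks$. So we can greedily choose $s$ edges of distinct types that are disjoint outside $X$. Using ($*$), add one such edge through each vertex of $X$ that lies in none of them, again keeping them disjoint outside $X$. For $v\in X$, let $D_v$ be the set of values $\phi(e\setminus\{v\})$ of the chosen edges $e$ through $v$. These sets have mass at least $s-|X|>(2k^3+1)|G|\log_2|G|$. Apply Lemma~\ref{lem:subgroup} with $C=2k^3$ to get $\Gamma$ and sets $D'_v$. Call the edges that correspond to $D'_v$ the \emph{options} of $v$, and let $M_0$ consist of one option for each $v\in X$.

Reducing $\phi$ modulo $\Gamma$ gives an $\e$-barrier with group $G/\Gamma$, and it is soluble by induction. By Lemma~\ref{lem:exchange} there is a cover $M^*$ whose residue lies in $\Gamma$, with $|M^*\setminus M_0|\le2k^2|G/\Gamma|$. Discard every $v\in X$ that has an option meeting an edge of $M^*\setminus M_0$. At most $2k^3|G/\Gamma|$ vertices are discarded. Every other $v\in X$ is covered in $M^*$ by one of its options, and these can be replaced independently by any other options. The sum of the corresponding sets $D'_v$ is a coset of $\Gamma$. So we can change the residue by any element of $\Gamma$, and in particular we can make it $0$.

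\medskip
\noindent\emph{Case 2. The minimum is at most $3ks$.}
\smallskip

By the minimality of $Y$, at least $2kj$ vertices outside $X$ are needed to meet all edges that avoid $Y$ and have one of any $j$ given types counted by $\tau(Y)$. So Theorem~\ref{thm:haxell} gives a family $\cR$ of edges avoiding $Y$, one of each of these types, which are disjoint outside $X$. By ($*$), every vertex of $X$ lies in an edge of $\cR$. Note that $X\cup Y\cup V(\cR)$ has size $O(\e n)$.

For $1\le i\le\lfloor k/2\rfloor$, let $q_i\in V_{2i-1}\times V_{2i}$ be a pair avoiding $X$, to be specified later, and put $t_i:=\phi(q_i)$. By ($*$) we can choose $2|X\cup Y|+1$ crossing $(k-2)$-sets $y$ with $q_i\cup y\in H$, which we call the \emph{colours} for $i$. We choose all the colours, for all $i$, disjoint from each other and from $X\cup Y\cup V(\cR)$. Every colour $y$ for $i$ has $\phi(y)=-t_i$.

Fix $i$. Call a pair $q\in V_{2i-1}\times V_{2i}$ \emph{free} if either
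\begin{itemize}
\item $q$ avoids $X$ and $\phi(q)=t_i$, or
\item $q=\{v,b\}$ with $v\in X$ and $b\notin X$, and $\cR$ has an edge of type $(v,\phi(b)-t_i)$.
\end{itemize}
Call $q$ \emph{special} if it is not free, lies in $X\cup Y$, and meets $X$. A special pair $q$ may be given a colour $y$ if $q\cup y\in H$. For each colour $y$, the matrix $q\mapsto A(q\cup y)$ is doubly stochastic, so its support contains a perfect matching $N_y$ between $V_{2i-1}$ and $V_{2i}$. By (B1) and the choice of $\cR$, every pair in $N_y$ is free or special.

We claim that there is a perfect matching $N_i$ between $V_{2i-1}$ and $V_{2i}$ that consists of free pairs and of special pairs with distinct colours. The argument is the usual one for Drisko's theorem \cite{Dri}. Let $N$ be a largest matching of this kind. It uses at most $|X|$ colours. Suppose that it is not perfect. Consider the $N$-alternating paths that start at an unmatched vertex of $V_{2i-1}$ and whose pairs outside $N$ are \emph{allowed}. At first, exactly the free pairs are allowed. Let $R\subseteq V_{2i-1}$ and $R'\subseteq V_{2i}$ be the sets of vertices reached by these paths. While there is no augmenting path we have $|R'|<|R|$. So for a colour $y$ not used so far, $N_y$ has a pair joining $R$ to $V_{2i}\setminus R'$. This pair is neither allowed nor in $N$, so it is special. Give it the colour $y$ and allow it. This adds a vertex of $X\cup Y$ to $R'$. Hence an augmenting path appears after at most $|X\cup Y|$ such steps, contrary to the choice of $N$. This proves the claim.

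For each pair $q\in N_i$ that meets $X$ we now choose an edge $e_q$ with $e_q\cap X=q\cap X$. If $q$ is special and has colour $y$, let $e_q:=q\cup y$. If $q$ is free, let $e_q$ be the edge of $\cR$ in the definition. In both cases
\[
\phi(q\setminus X)-\phi(e_q\setminus X)=t_i,
\]
and the pairs $q\in N_i$ that avoid $X$ have $\phi(q)=t_i$. The edges $e_q$, over all $i$, are disjoint, because the edges of $\cR$ avoid $Y$ and the colours avoid $X\cup Y\cup V(\cR)$.

If $k$ is even, these edges form a cover, and summing over all pairs shows that its residue is $n\sum_it_i$. We choose the $q_i$ to partition an edge that avoids $X$. Then $\sum_it_i=0$, as required.

If $k$ is odd, we complete the cover by taking one fixed edge of $\cR$ through each vertex of $X\cap V_k$. The residue is $a+n\sum_it_i$, where $a\in G$ does not depend on the $q_i$. Here $n$ is prime and $|G|<n$, so multiplication by $n$ is invertible on $G$. By (B2) we can choose $q_1$ to make the residue $0$.
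\end{proof}

\end{document}
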